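\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\relto}{\nrightarrow}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rel}[1]{\mathrel{#1}}

\begin{document}

\title{The Greatest Normal Lax Extension, Explicitly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In universal coalgebra, a normal lax extension of a set functor provides a notion of simulation that captures behavioural equivalence and is stable under composition. Goncharov, Hofmann, Nora, Schr\"oder and Wild proved that every set functor preserving inverse images has a greatest normal lax extension. Their argument analyses suprema of lax extensions and rests on a separate existence theorem. We give a short proof from the definitions: we write the greatest extension down, as a variant of the coBarr relator that only inspects supports, and check the axioms. This reproves the existence theorem as well. In a case study, we read off twisted bisimulation from the formula, and we show that the monotone neighbourhood functor has no greatest normal lax extension, which answers a question of the same authors.
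\end{abstract}

\section{Introduction}

Nondeterministic, probabilistic and weighted transition systems can all be viewed as coalgebras for a set functor~$F$~\cite{Rutten}. To speak about simulations between them, one extends~$F$ from maps to relations. If the extension is a \emph{normal lax extension}, then simulations compose, and similarity is behavioural equivalence~\cite{MV,Relators}. A functor can have several such extensions, and a larger one accepts more relations as simulations. It is therefore natural to look for the greatest.

Goncharov, Hofmann, Nora, Schr\"oder and Wild show that a greatest normal lax extension exists whenever~$F$ preserves inverse images~\cite[Theorem~IV.12]{Relators}. They start from their earlier theorem that such a functor has at least one normal lax extension~\cite{Identity}, and prove that suprema of normal lax extensions are normal. These suprema are joins over composable sequences of relations of arbitrary length. The sequences are reduced to total and surjective ones, using characterizations of inverse image preservation in terms of lax extensions. They are then shortened by induction, using a lemma from~\cite{Identity} on difunctional closures.

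Here we construct the extension directly. The results are the following.
\begin{itemize}
\item We define an extension~$G$ by a single condition (Definition~\ref{def:G}) and show that it is the greatest normal lax extension of any set functor that preserves inverse images (Theorem~\ref{thm:main}). The proof takes two lemmas of a few lines each and a check of the axioms. It uses no suprema, no induction and no cited result. In particular, the existence theorem of~\cite{Identity} for these functors is a consequence.
\item In a case study, which the proof does not depend on, we compute~$G$ for labelled transitions. We also show that the monotone neighbourhood functor has no greatest normal lax extension (Theorem~\ref{thm:M}). This rules out the alternative sufficient condition suggested in~\cite[Section~VI]{Relators}.
\end{itemize}

\paragraph*{Related work}
Our starting point is the \emph{coBarr relator}, which compares elements of~$FX$ and~$FY$ by mapping them along a cospan. It appears in work of Hansen, Kupke and Pacuit~\cite{HKP}, and is attributed to Kurz in~\cite{Relators}. The latter paper shows that it lies above every normal lax extension, but need not preserve composition laxly. What we add is that restricting the comparison to supports repairs composition and still gives an upper bound. Supports are classical (e.g.~\cite{Trnkova,Gumm}), and Lemma~\ref{lem:pull} is folklore. Lemma~\ref{lem:push} is a counterpart for~$G$ of the description of domains and images in~\cite[Lemma~IV.10]{Relators}, and our choice of a middle support in the proof of (L2) plays the role of the reduction to total and surjective relations there. The counterexample uses the known construction of lax extensions from monotone predicate liftings~\cite{MV}. For the \emph{least} lax extension of the monotone neighbourhood functor, see Schoen~\cite{Schoen}.

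\section{Preliminaries: Relations and Supports}

We write $r\colon X\relto Y$ for a relation $r\subseteq X\times Y$, $r^\circ$ for its converse, and $r[A]$ for the set of elements of~$Y$ related to some element of $A\subseteq X$. The composite of~$r$ with $s\colon Y\relto Z$ is $s\cdot r\colon X\relto Z$. Maps are identified with their graphs, $1_X$ is the identity on~$X$, and~$\le$ is inclusion.

A \emph{lax extension} of a functor $F\colon\mathsf{Set}\to\mathsf{Set}$ assigns to each $r\colon X\relto Y$ a relation $Lr\colon FX\relto FY$ such that
\begin{align}
& r\le r'\implies Lr\le Lr', \tag{L1}\\
& Ls\cdot Lr\le L(s\cdot r), \tag{L2}\\
& Fk\le Lk \quad\text{and}\quad (Fk)^\circ\le L(k^\circ) \tag{L3}
\end{align}
for all relations $r,r',s$ of suitable types and all maps~$k$. It is \emph{normal} if $L1_X=1_{FX}$ for all~$X$. We put $L\le L'$ if $Lr\le L'r$ for all~$r$.

The functor~$F$ \emph{preserves inverse images} if it preserves pullbacks of injective maps along arbitrary maps. It then preserves injections, since a map is injective iff two identities form a pullback of it along itself.

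A subset $A\subseteq X$ \emph{supports} $u\in FX$ if $u=Fi(u')$ for some $u'\in FA$, where $i\colon A\to X$ is the inclusion. The set~$X$ always supports~$u$, and we do not assume that there is a least support. If $f,f'\colon X\to O$ agree on a support of~$u$, then $Ff(u)=Ff'(u)$, because $f\cdot i=f'\cdot i$.

\section{The Greatest Normal Lax Extension}

In this section, $F$ is a set functor that preserves inverse images. Besides preservation of injections, we need just one consequence of this hypothesis.

\begin{lemma}\label{lem:pull}
Let $k\colon X\to Y$ be a map. If~$A$ supports $u\in FX$ and~$B$ supports $Fk(u)$, then $A\cap k^{-1}[B]$ supports~$u$. In particular, the intersection of two supports of~$u$ supports~$u$.
\end{lemma}
\begin{proof}
Write $u=Fi(u')$ and $Fk(u)=Fj(v')$ with inclusions $i\colon A\to X$ and $j\colon B\to Y$. Then $F(k\cdot i)(u')=Fj(v')$. The pullback of~$j$ along $k\cdot i$ is the inclusion of $P=A\cap k^{-1}[B]$ into~$A$. As~$F$ preserves it, $u'$ and hence~$u$ come from an element of~$FP$. For the last claim take $k=1_X$.
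\end{proof}

We relate two elements if they become equal under all pairs of maps that identify related points of their supports.

\begin{definition}\label{def:G}
Let $r\colon X\relto Y$, $u\in FX$ and $v\in FY$. A \emph{test} $(A,f,B,g)$ for $(u,r,v)$ consists of supports~$A$ of~$u$ and~$B$ of~$v$, and maps $f\colon X\to O$ and $g\colon Y\to O$ into a non-empty set~$O$, such that
\begin{equation}\label{eq:test}
x\in A,\ \ y\in B,\ \ x\rel{r}y \implies f(x)=g(y).
\end{equation}
We put $u\rel{Gr}v$ iff $Ff(u)=Fg(v)$ for every such test.
\end{definition}

Allowing only $A=X$ and $B=Y$ would give the coBarr relator. The definition treats both sides alike, so~$G$ is \emph{symmetric}: $G(r^\circ)=(Gr)^\circ$.

\begin{lemma}\label{lem:push}
If $u\rel{Gr}v$ and~$A$ supports~$u$, then $r[A]$ supports~$v$.
\end{lemma}
\begin{proof}
Let $f\colon X\to\{0,1\}$ be constantly~$1$, and let $g\colon Y\to\{0,1\}$ be the characteristic map of~$r[A]$. Then $(A,f,Y,g)$ is a test, so $Fg(v)=Ff(u)$. This element is supported by~$\{1\}$, since~$f$ factors through~$\{1\}$. By Lemma~\ref{lem:pull}, $g^{-1}[\{1\}]=r[A]$ supports~$v$.
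\end{proof}

\begin{theorem}\label{thm:main}
If a set functor~$F$ preserves inverse images, then it has a greatest normal lax extension, namely~$G$.
\end{theorem}
\begin{proof}
\emph{(L1).} If $r\le r'$, then every test for $(u,r',v)$ is a test for $(u,r,v)$.

\smallskip
\emph{(L2).} Let $r\colon X\relto Y$ and $s\colon Y\relto Z$, let $u\rel{Gr}v$ and $v\rel{Gs}w$, and let $(A,f,C,h)$ be a test for $(u,s\cdot r,w)$ with values in~$O$. By Lemma~\ref{lem:push} and symmetry, $r[A]$ and $s^\circ[C]$ support~$v$. By Lemma~\ref{lem:pull}, so does
\[
B=r[A]\cap s^\circ[C].
\]
For $y\in B$, the sets
\[
\{f(x)\mid x\in A,\ x\rel{r}y\},\qquad \{h(z)\mid z\in C,\ y\rel{s}z\}
\]
are non-empty, and by~\eqref{eq:test} for $s\cdot r$, each element of the first equals each element of the second. So they are the same singleton, whose element we call~$g(y)$. Extend~$g$ to a map $Y\to O$ by a constant outside~$B$. Then $(A,f,B,g)$ is a test for $(u,r,v)$ and $(B,g,C,h)$ is a test for $(v,s,w)$. Hence $Ff(u)=Fg(v)=Fh(w)$.

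\smallskip
\emph{(L3).} Let $k\colon X\to Y$ be a map and $(A,f,B,g)$ a test for $(u,k,Fk(u))$. By~\eqref{eq:test}, the maps~$f$ and $g\cdot k$ agree on $A\cap k^{-1}[B]$, which supports~$u$ by Lemma~\ref{lem:pull}. So $Ff(u)=Fg(Fk(u))$. This shows $Fk\le Gk$, and symmetry gives $(Fk)^\circ\le G(k^\circ)$.

\smallskip
\emph{$G$ is normal.} We have $1_{FX}\le G1_X$ by (L3). Conversely, let $u\rel{G1_X}v$, and let $m\colon X\to X+1$ be the coproduct injection. The test $(X,m,X,m)$ gives $Fm(u)=Fm(v)$, so $u=v$ because~$Fm$ is injective.

\smallskip
\emph{$G$ is greatest.} Let~$L$ be a normal lax extension, let $u\rel{Lr}v$, and let $(A,f,B,g)$ be a test for $(u,r,v)$ with values in~$O$. Write $u=Fi(u')$ and $v=Fj(v')$ with inclusions $i\colon A\to X$ and $j\colon B\to Y$, and put $t=j^\circ\cdot r\cdot i$. Condition~\eqref{eq:test} says that the relation $e=(g\cdot j)\cdot t\cdot(f\cdot i)^\circ$ is contained in~$1_O$. Axioms (L3) and (L2) give first $u'\rel{Lt}v'$ and then $Ff(u)\rel{Le}Fg(v)$. As $Le\le L1_O=1_{FO}$, we get $Ff(u)=Fg(v)$. Thus $L\le G$.
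\end{proof}

When least supports exist, a single test suffices.

\begin{corollary}\label{cor:least}
Let $r\colon X\relto Y$, and let $u\in FX$ and $v\in FY$ have least supports~$A$ and~$B$. Consider the undirected graph on $X+Y+1$ with edge set $r\cap(A\times B)$, and let $p\colon X\to O$ and $q\colon Y\to O$ be the projections to its set~$O$ of connected components. Then $u\rel{Gr}v$ iff $Fp(u)=Fq(v)$.
\end{corollary}
\begin{proof}
The quadruple $(A,p,B,q)$ is a test. Any test $(A',f,B',g)$ has $A\subseteq A'$ and $B\subseteq B'$, so $f(x)=g(y)$ for every edge $(x,y)$. Hence $f=e\cdot p$ and $g=e\cdot q$ for some map~$e$, and $Fp(u)=Fq(v)$ implies $Ff(u)=Fg(v)$.
\end{proof}

\section{Case Study: Labels and Neighbourhoods}

We first evaluate the formula on deterministic labelled transitions.

\begin{example}
Let $F=(-)^\Sigma$. The least support of $u\colon\Sigma\to X$ is its image. By Corollary~\ref{cor:least}, $u\rel{Gr}v$ iff for each label~$c$, the vertices $u(c)$ and $v(c)$ are connected in the bipartite graph $r\cap(u[\Sigma]\times v[\Sigma])$. For $\Sigma=\{a,b\}$, a shortest connecting path has one or three edges. So $u\rel{Gr}v$ iff $u(c)\rel{r}v(d)$ holds for all pairs $(c,d)$ in one of the sets
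\begin{gather*}
\{(a,a),(b,b)\},\qquad \{(a,b),(b,b),(b,a)\},\\
\{(a,b),(a,a),(b,a)\}.
\end{gather*}
These are the three alternatives behind the \emph{twisted bisimulations} of~\cite[Section~V]{Relators}.
\end{example}

Next we turn to a functor that does not preserve inverse images. The \emph{monotone neighbourhood functor}~$\M$ sends~$X$ to the set of upwards closed families of subsets of~$X$, with $\M f(u)=\{B\mid f^{-1}[B]\in u\}$. The \emph{dual} of $u\in\M X$ is $u^*=\{A\mid X\setminus A\notin u\}\in\M X$. It satisfies $u^{**}=u$ and $\M f(u^*)=(\M f(u))^*$.

Consider the following properties $\lambda_n(u;A,B)$ of $u\in\M X$ and $A,B\subseteq X$:
\begin{align*}
\lambda_1&\colon\ A\in u, \qquad \lambda_2\colon\ u=\emptyset,\qquad \lambda_3\colon\ A\in u\cup u^*,\\
\lambda_4&\colon\ A\cup B\in u\ \text{ and }\ (A\in u^*\text{ or }B\in u^*).
\end{align*}
Put $u\rel{Lr}v$ iff $\lambda_n(u;A,B)$ implies $\lambda_n(v;r[A],r[B])$ for all $n$, $A$ and~$B$.

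\begin{lemma}\label{lem:L}
$L$ is a normal lax extension of~$\M$.
\end{lemma}
\begin{proof}
Each~$\lambda_n$ is monotone in~$A$ and~$B$, which gives (L1). Axiom (L2) follows from $(s\cdot r)[A]=s[r[A]]$. For a map~$k$,
\[
\lambda_n(\M k(u);A,B)\iff\lambda_n(u;k^{-1}[A],k^{-1}[B]).
\]
This gives the second half of (L3), and together with monotonicity and $A\subseteq k^{-1}[k[A]]$ also the first.

For normality, let $u\rel{L1_X}v$. Then $u\subseteq v$ by~$\lambda_1$. If~$u$ is empty, then so is~$v$ by~$\lambda_2$, so assume $X\in u$. Suppose that $A\in v\setminus u$, and put $B=X\setminus A$. Then $B\in u^*$ and $B\notin v^*$. By~$\lambda_3$ applied to~$B$, we have $B\in v$, that is, $A\notin v^*$. Now $\lambda_4(u;A,B)$ holds and $\lambda_4(v;A,B)$ fails, a contradiction. Hence $u=v$.
\end{proof}

\begin{theorem}\label{thm:M}
The functor~$\M$ has no greatest normal lax extension.
\end{theorem}
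\begin{proof}
Define~$L'$ by $p\rel{L't}q\iff q^*\rel{L(t^\circ)}p^*$. The axioms are invariant under taking converses, and duality is a natural involution, so~$L'$ is a normal lax extension by Lemma~\ref{lem:L}. We show that no normal lax extension lies above both~$L$ and~$L'$.

Let $X=\{x,y\}$ and $u=\{X\}$, so that~$u^*$ consists of the non-empty subsets of~$X$. For any $t\colon X\relto Y$ and $w\in\M Y$,
\begin{equation}\label{eq:crit}
t[\{x\}]\in w\ \text{ and }\ t[\{y\}]\in w^*\implies u\rel{Lt}w.
\end{equation}
Indeed, at~$u$ the property~$\lambda_1$ forces $x\in A$, $\lambda_2$ is false, $\lambda_3$ forces $x\in A$ or $y\in A$, and~$\lambda_4$ forces $x,y\in A\cup B$. In each case, $\lambda_n(w;t[A],t[B])$ follows because~$w$ and~$w^*$ are upwards closed.

Now let $Y=\{1,2,3,4\}$, and let $v\in\M Y$ consist of the supersets of $\{1,2\}$, $\{2,3\}$ or $\{3,4\}$. The complementary sets $\{1,3\}$ and $\{2,4\}$ lie outside~$v$, so both lie in~$v^*$. Define $r,s\colon X\relto Y$ by
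\begin{align*}
r[\{x\}]&=\{1,2\}, & r[\{y\}]&=\{1,3\},\\
s[\{x\}]&=\{2,4\}, & s[\{y\}]&=\{3,4\}.
\end{align*}
Then $s^\circ\cdot r=1_X$. By~\eqref{eq:crit}, $u\rel{Lr}v$ and $u\rel{Ls}v^*$, and the latter means $v\rel{L'(s^\circ)}u^*$. So every lax extension~$K$ above~$L$ and~$L'$ satisfies $u\rel{K1_X}u^*$ by (L2). Since $u\ne u^*$, it is not normal.
\end{proof}

The functor~$\M$ weakly preserves 1/4-iso pullbacks (those with a bijective projection) and 4/4-epi pullbacks (those consisting of surjections)~\cite{Identity}. This combination is proposed in~\cite[Section~VI]{Relators} as a candidate condition for the existence of a greatest normal lax extension. By Theorem~\ref{thm:M}, it is not sufficient.

\section{Conclusions}

For a functor that preserves inverse images, the greatest normal lax extension is the coBarr relator evaluated on supports. Composition is preserved laxly because supports travel along relations, so that a test for a composite splits into tests for its two factors. The monotone neighbourhood functor shows that having a normal lax extension does not suffice for having a greatest one. We leave open the problem of characterizing the functors that do have one.

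\end{document}
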